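\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm,a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\widetilde X}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{\underline{#1}}}

\begin{document}
\title[Ancona inequality along contracting geodesics]{Martin boundary at the bottom of the spectrum along contracting geodesics of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

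\begin{abstract}
Let $\X$ be a metric graph with a proper cocompact action of a non-amenable unimodular group. No hyperbolicity is assumed. We prove the Ancona inequality for Brownian motion, uniformly up to the bottom of the spectrum $\lambda_0$, along geodesics whose contraction function is $o(\log r)$. The endpoints of such geodesics embed in the minimal $\lambda$-Martin boundary for every $\lambda\in[0,\lambda_0]$. The condition $o(\log r)$ is necessary for either statement to hold on all such graphs. In particular, both can fail at $\lambda_0$ for Morse geodesics, although they hold for all Morse geodesics of CAT(0) groups and mapping class groups.
\end{abstract}
\maketitle

\section{Introduction}
The Martin boundary of a negatively curved space is governed by the Ancona inequality, which says that the Green function is multiplicative along geodesics up to a constant. Ancona \cite{A} proved it below the bottom of the spectrum. At the bottom itself it is due to Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{G} for symmetric random walks on hyperbolic groups, and to Ledrappier and Lim \cite{LL} for universal covers of closed negatively curved manifolds. Hong and Lim \cite{HL} proved it for Brownian motion on a non-elementary Gromov hyperbolic metric graph with a geometric action of a discrete group. Dussaule and Gekhtman \cite{DG} obtained a version at the spectral radius for relatively hyperbolic groups.

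In a general group one can only expect the inequality along special geodesics. It was proved along Morse geodesics by Cordes, Dussaule and Gekhtman \cite{CDG} for hierarchically hyperbolic groups, and by Liu and Yang \cite[Theorem 3.6]{LY} for all finitely generated non-amenable groups. These two results concern the ordinary Green function, for which long paths have exponentially small weight. We determine how much contraction is needed at the bottom of the spectrum, where this is no longer so.

Let $\X$ be a connected locally finite metric graph. Suppose that a non-amenable unimodular locally compact group $\G$ acts on it continuously and properly, by length-preserving automorphisms, with finitely many orbits of edges. We then call $\X$ \emph{periodic}. The main example is a geometric action of a non-amenable discrete group. Let $p(t,x,y)$ be the heat kernel of the Kirchhoff Laplacian $\Delta$, let $\lambda_0$ be the bottom of the spectrum of $-\Delta$, and put
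$$G_\lambda(x,y)=\int_0^\infty e^{\lambda t}p(t,x,y)\,dt.$$

A \emph{gauge} is a non-decreasing function $\kappa:[0,\infty)\to[1,\infty)$. A geodesic segment, ray or line $\gamma$ is \emph{$\kappa$-contracting} if, whenever $d(x,x')\le d(x,\gamma)$, the points of $\gamma$ nearest to $x$ or to $x'$ form a set of diameter at most $\kappa(d(x,\gamma))$. By \cite[Theorem 1.4]{ACGH}, a family of geodesics is uniformly Morse exactly when its members are $\kappa$-contracting for one gauge $\kappa(r)=o(r)$. Our main result is the following Ancona--Gou\"ezel inequality.

\begin{thm}\label{T1}
Let $\X$ be periodic and let $\kappa(r)=o(\log r)$. There is a constant $C$ such that for all $\lambda\in[0,\lambda_0]$ and all points $x,y,z$ in this order on a $\kappa$-contracting geodesic, with $d(x,y)\ge1$ and $d(y,z)\ge1$,
\begin{equation}\label{anc}
C^{-1}G_\lambda(x,y)G_\lambda(y,z)\le G_\lambda(x,z)\le CG_\lambda(x,y)G_\lambda(y,z).
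\end{equation}
\end{thm}

Fix a vertex $x_0$. The $\lambda$-Martin boundary consists of the limits of the kernels $K_\lambda(x_0,\cdot,z)=G_\lambda(\cdot,z)/G_\lambda(x_0,z)$ as $z\to\infty$.

\begin{thm}\label{T2}
Let $\X$ be periodic, $\kappa(r)=o(\log r)$ and $\lambda\in[0,\lambda_0]$. Each $\kappa$-contracting ray $\gamma$ from $x_0$ determines a minimal positive $\lambda$-harmonic function $K_{\lambda,\gamma}$ with the following property. If $\kappa$-contracting geodesics $\gamma_n$ from $x_0$ converge locally uniformly to $\gamma$, and $z_n\in\gamma_n$ tends to infinity, then $K_\lambda(x_0,\cdot,z_n)\to K_{\lambda,\gamma}$. The map $\gamma\mapsto K_{\lambda,\gamma}$ is continuous, and two rays have the same image if and only if they are at finite Hausdorff distance.
\end{thm}

In a hyperbolic graph all geodesics are contracting with one constant gauge. Theorems 1.1 and 1.2 of \cite{HL} are therefore the special case in which $\X$ is hyperbolic and $\G$ is discrete. It is natural to ask whether the two theorems hold for all Morse geodesics. They do not, and the condition on $\kappa$ is exact.

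\begin{thm}\label{T3}
Let $\kappa$ be any gauge which is not $o(\log r)$. There is a periodic graph, with $\G$ discrete, on which both \eqref{anc} and the convergence in Theorem \ref{T2} fail for $\kappa$-contracting geodesics at $\lambda=\lambda_0$.
\end{thm}

Contraction may also be measured in another space on which the group acts.

\begin{thm}\label{T4}
Let $\X$ be periodic and let $\G$ act isometrically on a geodesic space $Y$. Let $q\ge1$ and let $f:\X\to Y$ satisfy $d(f(gx),gf(x))\le q$ and $d(f(x),f(x'))\le qd(x,x')+q$. Theorems \ref{T1} and \ref{T2} remain true with either of the following families $\cF$ in place of the $\kappa$-contracting geodesics.
\begin{enumerate}
\item[(A)] The map $f$ is a quasi-isometry, $\kappa(r)=o(\log r)$, and $\cF$ consists of the geodesics whose image is within Hausdorff distance $q$ of a $\kappa$-contracting geodesic of $Y$.
\item[(B)] The group is discrete, $Y$ is hyperbolic, the action on $Y$ is acylindrical, and $\cF$ consists of the geodesics $\gamma$ for which $f\circ\gamma$ is a $(q,q)$-quasi-geodesic.
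\end{enumerate}
\end{thm}

\begin{coro}\label{C5}
Let $\X$ be periodic, with $\G$ a CAT(0) group or a hierarchically hyperbolic group, for example a mapping class group. Then \eqref{anc} holds along all Morse geodesics, with $C$ depending only on $\X$ and the Morse gauge. The Morse boundary injects continuously into the minimal $\lambda$-Martin boundary for every $\lambda\in[0,\lambda_0]$.
\end{coro}

As in \cite{GL,G}, the main task is to show that paths which avoid the geodesic have very small weight. The barriers used in \cite{G,HL} come from an embedding into real hyperbolic space, which is not available here. We instead bound the energy norm of a crossing operator by a sum over closed paths, and average this sum over $\G$. The argument uses symmetry throughout. It also applies to symmetric finitely supported random walks up to the spectral radius. We do not treat the transition points on non-Morse geodesics which are covered by \cite{DG}.

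In Section \ref{S2} we pass to a symmetric matrix on the vertices, and in Section \ref{S3} we bound the weight of long paths. Section \ref{S4} proves Theorem \ref{T4} and its corollary. Case (A) with $Y=\X$ gives Theorems \ref{T1} and \ref{T2}. Section \ref{S5} proves Theorem \ref{T3}, using small cancellation arguments given in the Appendix.

\section{Preliminaries: Laplacian and Green function}\label{S2}
Let $V$ be the vertex set and let $\rho$ be the combinatorial distance on $V$, which is bi-Lipschitz equivalent to $d$. Write $l_e$ for the length of an edge $e$ and $l_M=\max l_e$. The Laplacian is the operator of the Dirichlet form $\int (f')^2$ on the Sobolev space of continuous functions; see \cite[Section 2]{HL}. Non-amenability gives $\lambda_0>0$ \cite{SW}. Subdividing edges does not change $\Delta$, so we assume that no edge is a loop. Constants $c,C>0$ may change from line to line.

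\subsection{Reduction to the vertices}
For $0\le k=\sqrt\lambda<\pi/(2l_M)$ and $x,y\in V$, put
$$D_\lambda(x)=\sum_{e\ni x}k\cot(kl_e),\qquad P_\lambda(x,y)=\frac1{\sqrt{D_\lambda(x)D_\lambda(y)}}\sum_{e\text{ joining }x,y}\frac{k}{\sin(kl_e)},$$
with the limiting values at $k=0$. The matrix $P_\lambda$ is symmetric and $\G$-invariant. Its entries are non-negative and increase continuously with $\lambda$. The following reduction is standard; compare \cite{Ct}.

\begin{lem}\label{red}
In this range, $\lambda\le\lambda_0$ if and only if $\|P_\lambda\|\le1$ on $\ell^2(V)$. In that case
$$\sqrt{D_\lambda(x)D_\lambda(y)}\,G_\lambda(x,y)=\cG_\lambda(x,y):=\sum_{n\ge0}P_\lambda^n(x,y)\qquad(x,y\in V).$$
The map $h\mapsto\sqrt{D_\lambda}\,h|_V$ identifies the positive $\lambda$-harmonic functions with the positive functions fixed by $P_\lambda$.
\end{lem}
\begin{proof}
For $f$ on $V$, let $\tilde f$ be the extension solving $-\tilde f''=\lambda\tilde f$ on the edges. On an edge from $v$ to $v'$,
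\begin{equation}\label{interp}
\tilde f(s)=\frac{\sin k(l_e-s)}{\sin kl_e}f(v)+\frac{\sin ks}{\sin kl_e}f(v').
\end{equation}
The outgoing derivatives of $\tilde f$ at the vertices sum to $-\sqrt{D_\lambda}(I-P_\lambda)\sqrt{D_\lambda}f$. This proves the last assertion. For $f\in\ell^2(V)$ it also gives
$$\int(\tilde f')^2-\lambda\tilde f^2=\langle(I-P_\lambda)\sqrt{D_\lambda}f,\sqrt{D_\lambda}f\rangle.$$
By Wirtinger's inequality, $\tilde f$ minimizes the left side among the extensions of $f$. Hence $\lambda\le\lambda_0$ exactly when $I-P_\lambda\ge0$, that is, when $\|P_\lambda\|\le1$. Moreover $\|P_\lambda\|<1$ if $\lambda<\lambda_0$. For such $\lambda$, the resolvent kernel $G_\lambda(\cdot,y)$ is the function $\tilde f$, with $f\in\ell^2(V)$, whose outgoing derivatives sum to $-\delta_y$. This proves the formula for $\lambda<\lambda_0$, and monotone convergence extends it to $\lambda_0$.
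\end{proof}

In Section \ref{S4} we subdivide so that $l_M\le1/4$ and $l_M\sqrt{\lambda_0}\le1$. The coefficients in \eqref{interp} are non-negative, with sum in $[1,2]$. Thus, if $d(x,y)\ge1$, moving $x$ and $y$ to endpoints of their edges changes $G_\lambda(x,y)$ by a bounded factor. Also, away from the edge containing $z$, the Martin kernel with pole $z$ is a convex combination of the kernels with poles at the endpoints. It therefore suffices to work with vertices and with $\cG_\lambda$.

\subsection{Harnack inequality and mass transport}
We often omit the index $\lambda$. The weight of a path $\omega=(\omega_0,\dots,\omega_n)$ is $w(\omega)=\prod P(\omega_{i-1},\omega_i)$, so $\cG(x,y)$ is the total weight of the paths from $x$ to $y$. Let $p_*$ be the least positive entry of $P_0$. Splitting a path at its first visit to $y$ gives the first inequality below. Appending a fixed path gives the second, which is the Harnack inequality:
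\begin{equation}\label{basic}
\cG(x,y)\cG(y,z)\le\cG(y,y)\cG(x,z),\qquad \cG(x,y)\le p_*^{-\rho(y,y')}\cG(x,y').
\end{equation}

Write $|\cdot|$ for Haar measure on $\G$ and $\G_v$ for the stabilizer of $v$. By unimodularity, $|\G_v|$ is constant on orbits. Choose a set $V_0$ of orbit representatives, and put $\Tr T=\sum_{o\in V_0}|\G_o|^{-1}T(o,o)$. The mass transport principle \cite[Chapter 8]{LP} states that every $\G$-invariant $F:V^2\to[0,\infty]$ satisfies
\begin{equation}\label{mtp}
\sum_{o\in V_0}|\G_o|^{-1}\sum_vF(o,v)=\sum_{o\in V_0}|\G_o|^{-1}\sum_vF(v,o).
\end{equation}
Since $\G$ is non-amenable and stabilizers are compact, there are a compact set $S\subset\G$ and $c_S>0$ such that
\begin{equation}\label{gap}
\sup_{g\in S}\|gf-f\|\ge c_S\|f\|\qquad(f\in\ell^2(V)).
\end{equation}

\section{Long paths at the bottom of the spectrum}\label{S3}
In this section $P=P_{\lambda_0}$. We need a polynomial substitute for exponential decay. Inequality \eqref{ode} below is modelled on the differential inequalities of \cite{GL,G}, but its proof uses no geometry.

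\begin{prop}\label{tail}
For all $x,y\in V$ and $\ell\ge0$,
$$\sum_{n\ge\ell}P^n(x,y)\le C(1+\ell)^{-1/2}.$$
In particular $\cG(x,y)\le C(1+\rho(x,y))^{-1/2}$. The constant depends only on $p_*$, $c_S$, the numbers $|\G_o|$ for $o\in V_0$, and $\max\{\rho(o,go):g\in S,\ o\in V_0\}$.
\end{prop}
\begin{proof}
For $0<s\le1$ put $L=(1+s)I-P$, $R=L^{-1}$, $u_a=R(a,\cdot)$ and $\eta_i(s)=\Tr R^i$. The kernel $R$ satisfies \eqref{basic} with $p_*/2$ in place of $p_*$.

\step{Step 1. An inequality for three poles:}
Fix $a,b,c\in V$. Put $u=R(b,c)u_a$, $v=R(a,c)u_b$ and $h=u+v$. Since $Lu,Lv\ge0$, expanding the square gives
\begin{align*}
\frac12\sum_{x,y}P(x,y)\frac{(u(x)v(y)-u(y)v(x))^2}{h(x)h(y)}
&=\langle Lu,u\rangle-\langle Lh,u^2/h\rangle\\
&\le\langle Lu,uv/h\rangle\le R(a,b)R(b,c)R(c,a).
\end{align*}
By \eqref{basic}, $h(x)u_c(x)\le2R(x,x)R(a,c)R(b,c)$. Also $R(x,x)\le C\eta_1$. Therefore
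$$\sum_{x,y}P(x,y)\big(u_a(x)u_b(y)-u_a(y)u_b(x)\big)^2u_c(x)u_c(y)\le C\eta_1^2R(a,b)R(b,c)R(c,a).$$
Sum over $b,c\in V$, and over $a\in V_0$ with weights $|\G_a|^{-1}$. Exchanging $a$ and $x$ by \eqref{mtp}, we obtain
$$\sum_{x\in V_0}|\G_x|^{-1}\sum_yP(x,y)\|u_x\|^2\|u_y\|^2\langle u_x,u_y\rangle\sin^2\theta_{xy}\le C\eta_1^2\eta_3,$$
where $\theta_{xy}\in[0,\pi/2]$ is the angle between $u_x$ and $u_y$. For adjacent $x,y$, the Harnack inequality shows that $\|u_x\|^2$, $\|u_y\|^2$ and $\langle u_x,u_y\rangle$ are comparable to $\eta_2$. Apply \eqref{gap} to $u_o$, noting that $gu_o=u_{go}$. The triangle inequality for angles, along a path from $o$ to $go$, gives an edge with $\theta_{xy}$ bounded below. Hence
\begin{equation}\label{ode}
\eta_2^3\le C\eta_1^2\eta_3.
\end{equation}

\step{Step 2. Integration:}
We have $\eta_1'=-\eta_2$ and $\eta_2'=-2\eta_3$. Put $\phi=1/\eta_1$ and $\phi_0=\phi(0+)$. Then \eqref{ode} reads $(1/\eta_2)'\ge c\phi'$, so $1/\eta_2\ge c(\phi-\phi_0)$. Thus $\phi'=\eta_2\phi^2\le2\phi/c$ wherever $\phi\ge2\phi_0$, and $\phi(1)\le2e^{2/c}\phi_0$. This shows that $\eta_1$ is bounded.

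Since $\eta_3\le\eta_2/s$, inequality \eqref{ode} now gives $\eta_2\le Cs^{-1/2}$. Consequently
$$\sum_{n\ge0}\big(1-(1+s)^{-n-1}\big)\Tr P^n=\eta_1(0+)-\eta_1(s)\le C\sqrt s.$$
Taking $s=1/\ell$ proves the assertion for $x=y$. For even $\ell$ the matrix $P^\ell R$ is positive semidefinite, so each entry is at most the largest diagonal entry. Letting $s\to0$ gives the general case.
\end{proof}

\section{Martin boundary along contracting geodesics}\label{S4}
\subsection{Height functions}
We first isolate the geometric information that will be used. All geodesics of $\X$ in this section have length at least $1$.

\begin{defn}
Let $A\ge1$, let $\beta(n)=o(\log n)$ be a gauge, and let $\Theta$ be a positive function. A \emph{height function} for a geodesic $\gamma$, with data $(A,\beta,\Theta)$, is a map $\psi:V\to\Z$ such that for all $a,b\in V$, $n\ge1$ and $t\in\Z$:
\begin{enumerate}
\item[(H1)] $|\psi(a)-\psi(b)|\le\rho(a,b)$, and $\psi(b)-\psi(a)\ge\rho(a,b)/A-A$ if $a$ precedes $b$ on $\gamma$;
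\item[(H2)] if $\rho(a,b)\le n$ and $|\psi(a)-\psi(b)|\ge\beta(n)$, then $\rho(a,\gamma\cap V)\le\Theta(n)$;
\item[(H3)] if $\rho(a,b)\le n$, then $\big|\{g\in\G:\psi(ga)=t,\ |\psi(gb)-t|\ge\beta(n)\}\big|\le n\beta(n)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{height}
In both cases of Theorem \ref{T4}, the geodesics of $\cF$ have height functions with common data.
\end{lem}
\begin{proof}
We begin with case (A). Let $\sigma$ be the $\kappa$-contracting geodesic near $f\circ\gamma$. We may assume $\kappa\ge4$. For $x\in Y$ put $r(x)=d(x,\sigma)$, and let $\pi(x)$ be the parameter of a nearest point of $\sigma$.

\step{Step 1. Projections of geodesics:}
This step is a form of the geodesic image theorem of \cite{ACGH}. Choose $D$ with $\kappa(r)\le r/2$ for $r\ge D$. We claim that if $D\le r\le R$ along a geodesic $[x,x']$, then
\begin{equation}\label{git}
|\pi(x)-\pi(x')|\le6\kappa(R).
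\end{equation}
Call the left side $\delta$. Remove the initial part of length $r(x)$ and the final part of length $r(x')$. If these parts meet, then $\delta\le2\kappa(R)$. Otherwise the remainder has length at most $\delta$. Cut it into steps, each as long as the value of $r$ at its initial point, apart from a shorter last step. A complete step changes $\pi$ by at most half its length. Hence $\delta\le3\kappa(R)+\delta/2$, as claimed.

\step{Step 2. Smoothing the projection:}
Let $d_*\le d$ be the length distance with density $(1+r)^{-1/2}$. Choose $C_*$ with $3\kappa(r)\le C_*\sqrt{1+r}$. Cut a path from $x'$ to $x$ into steps, where the step from $x_i$ ends on first reaching distance $(1+r(x_i))/2$ from $x_i$. Such a step changes $\pi$ by at most $\kappa(r(x_i))$. If it is complete, its $d_*$-length is at least $\sqrt{1+r(x_i)}/3$. Treating the last step separately gives
$$|\pi(x)-\pi(x')|\le C_*d_*(x,x')+\kappa(2r(x)+1).$$
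Thus $\phi(x)=\inf_{x'}\{\pi(x')+C_*d_*(x,x')\}$ is $C_*$-Lipschitz for $d_*$, and $0\le\pi-\phi\le\kappa(2r+1)$.

Put $\kappa_n=\kappa(7n^2)$. Suppose that $d(x,x')\le n$ and $|\phi(x)-\phi(x')|>7\kappa_n+C_*$. Then $r(x)<n^2+n$, since otherwise $d_*(x,x')\le1$. So $r\le3n^2$ on any geodesic $[x,x']$, and $|\pi(x)-\pi(x')|>6\kappa_n$. By \eqref{git} this geodesic has a point with $r\le D$. The first such point $x''$ satisfies
\begin{equation}\label{near}
r(x'')\le D,\qquad|\pi(x'')-\phi(x)|\le7\kappa_n.
\end{equation}

\step{Step 3. Counting translates:}
Let $A_0$ be a Lipschitz constant of $\phi\circ f$ on $(V,\rho)$, and put $\psi=\lfloor\phi\circ f/A_0\rfloor$. Along $\gamma$ this is a quasi-isometric embedding of an interval into the line. So (H1) holds, after changing the sign of $\psi$ if necessary. Take $\beta(n)=C\kappa(Cn^2)$ with $C$ large. Then \eqref{near} gives (H2).

For (H3), fix a geodesic $\alpha$ from $f(a)$ to $f(b)$ and apply \eqref{near} to $g\alpha$. Each $g$ in question sends one of $O(n)$ equally spaced points of $\alpha$ into one of $O(\kappa(C'n^2))$ balls of bounded radius. These balls are determined by $t$ and $n$, and $C'$ is independent of $C$. Since $f$ is a coarsely equivariant quasi-isometry, each such condition confines the image under $g$ of a fixed vertex to boundedly many vertices. It therefore defines a set of bounded Haar measure. This proves (H3).

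\step{Step 4. Acylindrical actions:}
In case (B), let $\phi(v)$ be the parameter of a vertex of $\gamma$ whose image is nearest to $f(v)$. We use the standard properties of projections to quasi-geodesics in hyperbolic spaces. The map $\phi$ is Lipschitz on $V$, and $\phi(\gamma(s))-s$ is bounded. Moreover, there is $D$ such that if $|\phi(a)-\phi(b)|\ge D$, then any geodesic with endpoints $q$-close to $f(a),f(b)$ passes within $D$ of $f(\gamma(s))$ for all $s$ between $\phi(a)$ and $\phi(b)$. Again $\psi=\lfloor\phi/A_0\rfloor$ satisfies (H1).

By acylindricity there is $R$ with the following property. If $d(y,y')\ge R$ and $p,p'\in Y$, then boundedly many $g$ satisfy $d(gp,y)\le D+1$ and $d(gp',y')\le D+1$. Let $\beta$ be a large constant. For $g$ as in (H3), choose vertices $v,v'$ of $\gamma$ with parameters between $\phi(ga)$ and $\phi(gb)$, with $\rho(v,v')$ bounded and $d(f(v),f(v'))\ge R$. They can be chosen to depend only on $t$ and the sign of $\psi(gb)-t$. Then $g$ sends two integer points of $\alpha$ to within $D+1$ of $f(v)$ and $f(v')$. There are $O(n)$ possible pairs of points, which gives (H3).

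Finally, for fixed $n$ the pairs $(a,b)$ and $(v,v')$ lie in finitely many orbits. The same count shows that they have only finitely many relative positions. This gives (H2).
\end{proof}

\subsection{Proof of the Ancona--Gou\"ezel inequality}
Fix $\gamma$ and a height function $\psi$. Constants will depend on $\gamma$ only through the data. In the next two statements $P=P_{\lambda_0}$.

Let $W\subset V$ be finite. For $\Omega\subset W$ let $\cG_\Omega$ be the Green function of the paths in $\Omega$. It is the inverse of $I-P$ restricted to $\Omega$, extended by zero. The form $Q(f)=\langle(I-P)f,f\rangle$ is positive definite on $\mathbb R^W$, and
\begin{equation}\label{eval}
f(a)^2\le\cG_W(a,a)Q(f),\qquad Q(\cG_W\delta_b)=\cG_W(b,b).
\end{equation}

\begin{lem}\label{cross}
For each integer $\nu\ge1$ there is an integer $L_0$, independent of $W$, with the following property. Let $L\ge L_0$ and $t$ be integers, and put $m=2^{\nu L}$. Let $T(a,b)$ be the weight of the paths in $W$ from $a$ to $b$ which start at height $t-L$, first reach height $t$ at their last step, and have length in $[m^8,m^{16})$. Then $T\le M$ entrywise for a matrix $M$ satisfying $Q(Mf)\le m^{-1}Q(f)$ for all $f\in\mathbb R^W$.
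\end{lem}
\begin{proof}
Since $\beta(n)=o(\log n)$, we can choose $L_0$ so that $\beta(m^{16})\le L/31$ for all $L\ge L_0$.

\step{Step 1. Reduction to closed paths:}
Put $\Omega=W\cap\{\psi<t\}$. Consider the paths in $W$ which end at height $t$, otherwise lie in $\Omega$, visit height $t-L$, and have length in $[m^8,m^{16})$. Call such a path \emph{terminal} if no proper final segment has these properties. Let $B(a,b)$ be the weight of the terminal paths from $a$ to $b$. Then $T\le M:=\cG_\Omega B$. Since $Bf$ is supported in $\Omega$,
$$Q(Mf)=\langle B^{*}\cG_\Omega Bf,f\rangle\le\operatorname{tr}(B^{*}\cG_\Omega B\cG_W)\,Q(f).$$
Here we bounded the norm of the positive semidefinite matrix $\cG_W^{1/2}B^*\cG_\Omega B\cG_W^{1/2}$ by its ordinary trace.

This trace counts closed paths made of a reversed terminal path, a path in $\Omega$, a terminal path and a path in $W$. The closed path determines the four pieces: the third ends at the first return to height $t$, and minimality determines the first and the third. Hence the trace is at most $w(\mathcal E)$. Here $\mathcal E$ is the set of closed paths of length at least $m^8$ which start at height $t$ and reach height $t-L$ in fewer than $m^{16}$ steps, before returning to height $t$.

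Let $\theta$ be the cyclic shift of closed paths. Weights are invariant under $\theta$ and $\G$, so
\begin{equation}\label{unfold}
w(\mathcal E)=\sum_{o\in V_0}\frac1{|\G_o|}\sum_{N\ge m^8}\ \sum_{\omega_0=\omega_N=o}\frac{w(\omega)}N\sum_{j=0}^{N-1}\big|\{g:g\theta^j\omega\in\mathcal E\}\big|.
\end{equation}

\step{Step 2. Counting the crossings of one closed path:}
Fix $\omega$ of length $N$ and extend it periodically. For $0\le i\le15$, an interval of \emph{rank $i$} is a non-degenerate interval with endpoints in $m^i\Z$ and length at most $m^{i+1}$. An integer interval of length less than $m^{16}$ is a concatenation of at most $31$ ranked intervals. To see this, trim its two ends successively to multiples of $m,m^2,\dots,m^{15}$, stopping if the remaining interval contains no such multiple.

If $g\theta^j\omega\in\mathcal E$, there is an interval $[j,j']\subset[0,2N]$ of length less than $m^{16}$ on which $\psi(g\omega)$ goes from $t$ to $t-L$, taking intermediate values strictly between them. For fixed $g$ these intervals have disjoint interiors. Each contains a ranked interval $[p,p']$ with
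$$\psi(g\omega_p)\in[t-L,t],\qquad|\psi(g\omega_p)-\psi(g\omega_{p'})|\ge L/31\ge\beta(m^{16}).$$
For a given interval of rank $i$, (H3) bounds the measure of these $g$ by $(L+1)m^{i+1}L$. There are at most $2Nm^{1-i}$ intervals of rank $i$ in $[0,2N]$. The sum over $j$ in \eqref{unfold} is therefore at most $64NL^2m^2$. By Proposition \ref{tail},
$$w(\mathcal E)\le64L^2m^2\sum_{N\ge m^8}\Tr P^N\le CL^2m^{-2}.$$
This is at most $m^{-1}$ if $L_0$ is large.
\end{proof}

\begin{prop}\label{avoid}
For every $E>0$ there are $R$ and $C$ such that, for all $a,b\in V$, the paths from $a$ to $b$ whose interior vertices are at $\rho$-distance more than $R$ from $\gamma\cap V$ have total weight at most $Ce^{-E(\psi(b)-\psi(a))}$.
\end{prop}
\begin{proof}
Take $\nu$ large, $L_0$ as above, and $R=\Theta(2^{8\nu L_0})+1$. Normalize $\psi(a)=0$. Since $\cG$ is bounded, we may assume $\psi(b)\ge L_0\ge2$. Then every vertex of the paths considered is at distance more than $R-1$ from $\gamma\cap V$. Let $r$ be the largest number of the form $2^jL_0$ not exceeding $\psi(b)$.

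For such a path, let $\tau_t$ be the first time at height $t$. Bisect $[0,r]$ repeatedly, down to length $L_0$. Call a resulting interval $[t-L,t]$ \emph{slow} if $\tau_t-\tau_{t-L}\ge2^{8\nu L}$. By (H2), all intervals of length $L_0$ are slow. The paths for which $[0,r]$ is slow have weight at most $C2^{-4\nu r}$, by Proposition \ref{tail}.

For any other path, the maximal slow intervals partition $[0,r]$. The parent of such an interval is not slow, so
$$2^{8\nu L}\le\tau_t-\tau_{t-L}<2^{16\nu L}.$$
Fix the partition, with lengths $L_1,\dots,L_k$, and let $M_1,\dots,M_k$ be given by Lemma \ref{cross}. By \eqref{eval}, the corresponding paths in $W$ have weight at most
$$(M_1\cdots M_k\cG_W\delta_b)(a)\le C\prod_i2^{-\nu L_i/2}=C2^{-\nu r/2}.$$
Let $W$ increase to $V$. There are at most $2^r$ partitions, and $r>\psi(b)/2$. A sufficiently large $\nu$ gives the result.
\end{proof}

The paths just estimated have smaller weight when $\lambda<\lambda_0$. We now isolate one excursion away from $\gamma$, as in \cite[Section 3]{CDG}, where the device is credited to Mathieu and Sisto.

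\begin{thm}\label{upper}
For every $B\ge2A$ there is $C$ with the following property. Let $y$ be a vertex of $\gamma$, and let $x,z\in V$ satisfy
$$\rho(x,y)\le B(\psi(y)-\psi(x)),\qquad0<\rho(y,z)\le B(\psi(z)-\psi(y)).$$
Then $\cG_\lambda(x,z)\le C\cG_\lambda(x,y)\cG_\lambda(y,z)$ for all $\lambda\in[0,\lambda_0]$.
\end{thm}
\begin{proof}
Take $E,R$ as in Proposition \ref{avoid}. Let $U$ consist of $x$, $z$ and the vertices within $R$ of $\gamma\cap V$. By (H1), every $v\in U$ satisfies $\rho(v,y)\le B|\psi(v)-\psi(y)|+C_R$. A path from $x$ to $z$ has successive visits $a,b$ to $U$ with $\psi(a)\le\psi(y)<\psi(b)$. If $r=\psi(b)-\psi(a)$, then both points are within $Br+C_R$ of $y$.

Balls grow at most exponentially. With the Harnack inequality, this bounds the sum of $\cG_\lambda(x,a)\cG_\lambda(b,z)$ over the pairs with a given $r$ by $C'_Re^{C_1Br}\cG_\lambda(x,y)\cG_\lambda(y,z)$, where $C_1$ depends only on $\X$. Thus
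$$\cG_\lambda(x,z)\le C\sum_{r\ge1}e^{(C_1B-E)r}\,\cG_\lambda(x,y)\cG_\lambda(y,z).$$
Choose $E=C_1B+1$.
\end{proof}

For vertices $x,y,z$ in order on $\gamma$, the hypotheses hold with $B=2A$ when $\rho(x,y),\rho(y,z)\ge2A^2$. If one of these distances is smaller, the Harnack inequality gives the same conclusion. The reverse inequality follows from \eqref{basic} and the boundedness of $\cG$. This proves \eqref{anc} for $\cF$.

\subsection{Martin boundary}
Fix $\lambda\in[0,\lambda_0]$ and put $\cK(x,z)=\cG(x,z)/\cG(x_0,z)$. We write $\asymp$ for equality up to a uniformly bounded factor.

\begin{proof}[Proof of Theorem \ref{T2} for $\cF$]
Let $y_0=x_0,y_1,\dots$ be the vertices of $\gamma$. By Section \ref{S2} we may take each $z_n$ to be a vertex on or adjacent to $\gamma_n$.

\step{Step 1. Convergence and minimality:}
By the Harnack inequality, the sequence $\cK(\cdot,z_n)$ is precompact for pointwise convergence. Every limit point $h$ is positive and satisfies $Ph=h$. For fixed $j$ and large $n$ we have $y_j\in\gamma_n$. For $j\ge j(x)$ and large $n$, (H1) shows that Theorem \ref{upper} applies on $\gamma_n$ to $x,y_j,z_n$ with $B=2A$. Together with \eqref{basic}, this gives
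\begin{equation}\label{mk}
h(x)\asymp\cK(x,y_j)\quad(j\ge j(x)),\qquad h(y_j)\cG(x_0,y_j)\asymp1.
\end{equation}

Consider the Markov chain with transitions $P(x,x')h(x')/h(x)$. Started at $x$, it hits $y_j$ with probability $\cG(x,y_j)h(y_j)/(\cG(y_j,y_j)h(x))$. By \eqref{mk}, this is at least $c>0$ for $j\ge j(x)$. From every starting point, the chain thus visits infinitely many of the $y_j$ with probability at least $c$. By L\'evy's zero--one law, it does so almost surely.

Let $0\le u\le h$ satisfy $Pu=u$. After subtracting a multiple of $h$ we may assume $\inf u/h=0$. The hitting estimate gives $(u/h)(x)\ge c\limsup_j(u/h)(y_j)$ for every $x$, so $(u/h)(y_j)\to0$. Along the chain, $u/h$ is then a bounded martingale with limit $0$, and $u=0$. Hence $h$ is minimal.

Any two limit points are comparable by \eqref{mk} and equal $1$ at $x_0$, so they coincide. This proves convergence. Continuity in $\gamma$ follows by choosing $z_n$ sufficiently far along rays $\gamma_n$.

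\step{Step 2. Distinct rays:}
Proposition \ref{tail} and \eqref{anc}, applied to blocks of a large fixed length, give $\cG(x_0,y_j)\le Ce^{-cj}$. In particular $h(y_j)\to\infty$. Let $\gamma'\in\cF$ be another ray from $x_0$, with vertices $y'_i$, height function $\psi'$ and limit $h'$.

Suppose that $d(y_j,\gamma')\to\infty$. Then (H2) gives $\psi'(y_j)=o(j)$. Fix $\epsilon>0$ and put $i=\lfloor\epsilon j\rfloor$. For large $j$, Theorem \ref{upper} applies to $y_j,y'_i,y'_n$ with $B=C/\epsilon$ and $n\to\infty$. Hence
$$h'(y_j)\le C_\epsilon\frac{\cG(y_j,y'_i)}{\cG(x_0,y'_i)}\le C_\epsilon p_*^{-2\epsilon j}e^{-cj}.$$
For small $\epsilon$ this tends to $0$, so $h'\ne h$.

Otherwise $\gamma$ returns infinitely often to some neighborhood of $\gamma'$. Fix $n$ and enlarge its radius beyond $\Theta(n)$. Between successive returns separated by $\ell$ edges, $\psi'$ changes by at most $\ell\beta(n)/n+C$, by (H2). By (H1) it changes by at least $c\ell-C$, with $c$ independent of $n$. For large $n$ this bounds $\ell$, so the rays are at finite Hausdorff distance. The Harnack inequality then makes $h$ and $h'$ comparable, and minimality gives $h=h'$.
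\end{proof}

This completes the proof of Theorem \ref{T4}, and so of Theorems \ref{T1} and \ref{T2}.

\begin{proof}[Proof of Corollary \ref{C5}]
A hierarchically hyperbolic group acts properly and coboundedly on an injective space \cite{HHP}. In CAT(0) spaces \cite{CS} and injective spaces \cite[Theorem 1]{SZ}, a Morse geodesic is contracting with a constant gauge determined by its Morse gauge. The Morse property is preserved by quasi-isometries. So the segments of $\X$ with a given Morse gauge belong to a family of type (A), and have height functions with common data.

For a Morse ray, take a pointwise limit of height functions of its initial segments, normalized at one vertex. Conditions (H1) and (H2) pass to the limit, and so does (H3), by Fatou's lemma. The proofs above used only these conditions. The Morse boundary has the direct limit topology, so continuity can be checked for each Morse gauge separately.
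\end{proof}

\section{Sharpness of the logarithmic condition}\label{S5}
The example uses a phenomenon found by Cartwright \cite{Ca} in free products, and called spectral degeneracy in \cite{DG}. A subgroup $\Z^5$ can determine the spectral radius, and the Green function then decays only polynomially along it. We show that this persists in an infinitely presented quotient whose relators create detours through such subgroups.

\subsection{The graph}
Let $H=\Z^5$, with first generator $a$, and let $F$ be the free group on $t,u$. Write $|x|$ for word length in either group, $\langle x\rangle=1+|x|$, and $1$ for the identity. Let $\cM$ be an infinite set of integers, all at least a large number $m_0$. Define $\G$ as the quotient of $H*F$ by the relations
\begin{equation}\label{rel}
w_m:=t^{1000m}\,u\,t^{-1000m}=a^{2^m+1}\,u\,a^{2^m+2}\,u\cdots u\,a^{2^m+100}\qquad(m\in\cM).
\end{equation}
Both factors embed in $\G$, as shown in the Appendix. In particular $\G$ is non-amenable.

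Fix a large integer $N$. The graph $\X$ has vertex set $\G\times\{H,F\}$ and edges of length $1$. For each of the five generators $s$ of $H$, join $(g,H)$ to $(gs,H)$ by $N^2$ edges. Join $(g,F)$ to each of $(gt,F)$ and $(gu,F)$ by one edge. Finally, join $(g,H)$ to $(g,F)$ by $N$ edges, which together form the \emph{bridge} $g$. For $J\in\{H,F\}$, the subgraphs on the sets $gJ\times\{J\}$ are the \emph{$J$-sheets}.

Let $\cT$ be the graph whose vertices are the sheets and whose edges are the bridges. A closed edge path $g_0,\dots,g_n$ in $\cT$ has \emph{labels} $c_0=g_n^{-1}g_0$ and $c_i=g_{i-1}^{-1}g_i$. They lie alternately in the two factors. Let $\mathcal C_J$ be the set of simple cycles which start at the $J$-sheet through $1$ and have $g_0=1$. The next proposition is proved in the Appendix.

\begin{prop}\label{sc}
The following hold when $m_0$ is large.
\begin{enumerate}
\item[(1)] Every sheet is convex.
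\item[(2)] Geodesics in an $F$-sheet are $\kappa_\cM$-contracting, where $C_1$ is an absolute constant and
$$\kappa_\cM(r)=C_1\max\big(\{1\}\cup\{m\in\cM:2^m\le r\}\big).$$
\item[(3)] For a cycle in $\mathcal C_F$, the exponent sum of $t$ in $c_0$ is zero.
\item[(4)] Given $B\ge1$ and $\zeta>0$, if $m_0\ge m_0(B,\zeta)$, then for both $J$,
$$\sum_{c\in\mathcal C_J}\langle c_0\rangle^2\sum_{j=1}^n\ \prod_{i\ne0,j}2B\langle c_i\rangle^{-1/2}\le\zeta.$$
\end{enumerate}
\end{prop}

An \emph{excursion} from a sheet $S_0$ is a path which leaves $S_0$ at its first step and ends at its first return. We decompose it by last exits. It crosses a bridge into a sheet $S_1$, and its first \emph{piece} runs until its last visit to $S_1$. It then crosses a bridge into $S_2$, its second piece runs until its last visit to $S_2$, and so on. The sheets $S_i$ are distinct. Either there is one piece and the excursion returns over the same bridge, or the bridges form a simple cycle of $\cT$. In the second case the $i$-th piece has displacement $c_i$, and the excursion has displacement $c_0^{-1}$.

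\subsection{Green functions on the sheets}
Here $P_\lambda=P_0/\cos\sqrt\lambda$. By Lemma \ref{red}, $P:=P_{\lambda_0}=P_0/\|P_0\|$ has norm $1$. The two vertex degrees are $10N^2+N$ and $N+4$. Restriction to an $H$-sheet gives $10/11\le\|P_0\|\le1$. Consequently, a step in an $H$-sheet has $P$-weight at least $1/11$, a step in an $F$-sheet has weight at most $2/N$, and a bridge has weight at most $N^{-1/2}$.

For $x\in J$ put $\varphi_J(x)=\cG((1,J),(x,J))$. Let $k_J(x)$ be the weight of the paths from $(1,J)$ whose first return to the sheet, at a positive time, is their endpoint $(x,J)$. Then $k_J$ is symmetric and $\varphi_J=\sum_{j\ge0}k_J^{*j}$.

We have $\|k_H\|_1\le1$. Otherwise $k_H$ would have a finitely supported symmetric minorant of mass greater than $1$, and $\varphi_H(1)$ would be infinite. For $1/2\le r<1$ it follows that
$$1-r\widehat k_H(\theta)\ge\frac1{11}\sum_{i=1}^5(1-\cos\theta_i).$$
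The reciprocal of the right side is square integrable in dimension five. By Parseval's identity, $\|\varphi_H\|_2\le C_0$ for an absolute constant $C_0\ge2$.

We now fix the parameters. Choose $N$ with $(8+C_0)/N\le1/4$ and $3C_0^2/N\le1/2$. Since $F$ acts freely, \eqref{gap} holds with $S=\{t,u\}$ and an absolute constant. By Propositions \ref{tail} and \ref{sc}(1), there is $B\ge1$, independent of $\cM$, such that
\begin{equation}\label{point}
\varphi_J(x)\le B\langle x\rangle^{-1/2}.
\end{equation}
Choose $\zeta$ with $B\zeta\le1/4$ and $3C_0^2\zeta\le1/2$. Then choose $m_0$ as in Proposition \ref{sc}(4).

Bound the weight of each piece of an excursion by the Green function. By \eqref{point}, the excursions which give cycles contribute at most $B\zeta$ to $\sum_x\langle x\rangle^2k_J(x)$. Hence
\begin{equation}\label{mass}
\sum_x\langle x\rangle^2k_J(x)<\infty,\qquad\|k_F\|_1\le\frac8N+\frac{C_0}N+B\zeta\le\frac12.
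\end{equation}
In particular $\|\varphi_F\|_2\le\|\varphi_F\|_1\le2\le C_0$.

\begin{lem}\label{deg}
We have $\|k_H\|_1=1$, and $\varphi_H(x)\ge c\langle x\rangle^{-3}$ for all $x\in H$.
\end{lem}
\begin{proof}
\step{Step 1. The total mass:}
Suppose that $\|k_H\|_1<1$. The norm $\|f\|_*=\sum\langle x\rangle^{1/2}|f(x)|$ is submultiplicative under convolution, and $\|k^{*j}\|_*\le j\|k\|_*\|k\|_1^{j-1}$. By \eqref{mass}, $\Lambda=\max_J\|\varphi_J\|_*$ is finite.

Allow paths to pause at a vertex, with a small weight $s>0$ for each pause. This replaces $P$ by $P+sI$. Let $\delta_J^\ell(x)$ be the weight of the paths from $(1,J)$ to $(x,J)$ of length at most $\ell$ which contain a pause. Define $\epsilon_J^\ell(x)$ in the same way for first-return paths, a single pause being one of these. Splitting at the visits to the sheet gives
\begin{equation}\label{dyson}
\delta_J^\ell\le\sum_{j\ge1}\varphi_J*(\epsilon_J^\ell*\varphi_J)^{*j}.
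\end{equation}

We show by induction that $\|\epsilon_J^\ell\|_*\le2s$ for both $J$. This is clear for $\ell=0$. Assume it for $\ell$. If $s$ is small, in terms of $\Lambda$ only, then \eqref{dyson} gives
$$\|\delta_J^\ell\|_*\le\Lambda\sum_{j\ge1}(2s\Lambda)^j\le1,\qquad\|\delta_J^\ell\|_\infty\le2sC_0^2+\Lambda\sum_{j\ge2}(2s\Lambda)^j\le3sC_0^2.$$
Here we used $\|\varphi*\epsilon*\varphi\|_\infty\le\|\varphi\|_2^2\|\epsilon\|_1$. In particular $(\varphi_J+\delta_J^\ell)(x)\le2B\langle x\rangle^{-1/2}$.

Consider excursions of length at most $\ell+1$ containing a pause. Those which return over the same bridge have weight at most $3sC_0^2/N$. Omitting the indices $J$, those with a given cycle $c$ have weight at most
$$\prod_{i=1}^n(\varphi+\delta^\ell)(c_i)-\prod_{i=1}^n\varphi(c_i)\le3sC_0^2\sum_{j=1}^n\prod_{i\ne0,j}2B\langle c_i\rangle^{-1/2}.$$
By Proposition \ref{sc}(4), $\|\epsilon_J^{\ell+1}\|_*\le s+3sC_0^2(1/N+\zeta)\le2s$. This completes the induction.

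It follows that $\sum_n(P+sI)^n(o,o)<\infty$ for $o=(1,H)$. For an irreducible symmetric non-negative matrix, this forces the norm to be at most $1$. But $\|P+sI\|=1+s$, a contradiction.

\step{Step 2. The lower bound:}
Now $k_H$ is a symmetric probability measure of finite variance which charges the generators. Its continuous-time walk is the sum of a simple random walk and an independent centered walk of finite variance. At time $\tau$, the second walk lies in a ball of radius $C\sqrt\tau$ with probability at least $1/2$. Apply the local central limit theorem to the first. For large $\tau\ge|x|^2$, the sum equals $x$ with probability at least $c\tau^{-5/2}$. Integrating in $\tau$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{basic}, \eqref{rel} and Lemma \ref{deg},
\begin{equation}\label{cheap}
\varphi_F(w_m)\ge c\,2^{-300m}\qquad(m\in\cM).
\end{equation}
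Let $\chi:F\to\Z$ be the exponent sum of $t$. By Proposition \ref{sc}(3), $|\chi|\le1$ on the support of $k_F$. So \eqref{mass} gives $\varphi_F(x)\le2^{1-|\chi(x)|}$. In particular
$$\varphi_F(t^{1000m})\,\varphi_F(ut^{-1000m})\le4\cdot2^{-2000m}.$$
Comparing with \eqref{cheap}, we see that \eqref{anc} fails along the geodesics $[1,w_m]$ of the $F$-sheet.

Take $x_0=(1,F)$. Suppose that $\varphi_F(t^{-1}z)/\varphi_F(z)$ has a limit $\vartheta$ as $z\to t^\infty$ in the tree $F$. Taking $z=t^j$ shows that $\vartheta\ge2$. Thus there is $j_0$ such that the ratio is at least $3/2$ for all reduced words $z$ beginning with $t^{j_0}$. Removing initial letters from $w_m$ one at a time gives $\varphi_F(w_m)\le C(2/3)^{1000m}$, which contradicts \eqref{cheap}. So the convergence in Theorem \ref{T2} fails as well.

It remains to match the gauge. The number $b=\limsup_m\kappa(\epsilon2^m)/m$ is positive and independent of $\epsilon>0$. Choose $\epsilon$ with $\epsilon C_1<\min(1,b)$, and take the infinite set
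$$\cM=\{m\ge m_0:\kappa(\epsilon2^m)\ge\epsilon C_1m\}.$$
Multiply all edge lengths by $\epsilon$. This does not change $P_{\lambda_0}$. The geodesics of the $F$-sheet are now contracting with bound $\epsilon\kappa_\cM(r/\epsilon)\le\kappa(r)$.
\end{proof}

\appendix
\section{Small cancellation and the geometry of the sheets}
Each relator in \eqref{rel} has $200$ syllables. Any one complete $H$-syllable determines the relator, the position in it and the orientation. Thus pieces in the sense of small cancellation have at most three syllables, and the presentation satisfies $C'(1/60)$ over $H*F$. By \cite[Theorem V.9.3]{LS}, a non-trivial element of the kernel of $H*F\to\G$ has more than $190$ syllables. Hence the factors embed and $\cT$ has girth more than $190$.

Attach a polygon to $\cT$ along each translate of each relator. The polygons are embedded and the resulting complex is simply connected. We say that a polygon coming from the $m$-th relator has \emph{type} $m$. Two consecutive edges at an $H$-vertex lie in at most one polygon.

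By a \emph{diagram} we mean a reduced van Kampen diagram homeomorphic to a disc. Every simple cycle bounds one. After vertices of degree two are suppressed, each interior arc consists of at most two edges, since it has no $H$-vertex in its interior. A boundary label is the product of the labels of the face corners at that vertex. This already proves Proposition \ref{sc}(3).

Call a face \emph{long} if it has one exterior arc and at most three interior arcs. Call it a \emph{shell} if, in addition, it meets the boundary only in that exterior arc. The exterior arc of a long face has at least $96$ $H$-vertices in its interior. The rest of its boundary has at most six edges and seven vertices. We use the usual curvature count; see \cite[Chapter V]{LS}.

\begin{lem}\label{gb}
A diagram with at least two faces has a shell. If it has at most five long faces, then each boundary vertex lies in at most eleven faces.
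\end{lem}
\begin{proof}
Suppress the vertices of degree two. Give each corner at an interior vertex the angle $2\pi/3$. At a boundary vertex, give the two outer corners the angle $\pi/2$, and give the other corners, called inner, the angle $0$. All vertices have non-positive curvature. By Euler's formula, the curvatures of the faces sum to at least $2\pi$.

Suppose a face has $e$ exterior arcs, $j$ inner boundary corners and $i$ interior corners. It has $e+j+i$ interior arcs and curvature $\pi(2-e-j-i/3)$. If $e=0$, then $i+j\ge100$. So only shells have positive curvature, and theirs is at most $\pi$. This proves the first assertion.

A face which is not long and has $j\ge1$ has curvature at most $-2\pi/3$. If there are at most five long faces, there are therefore at most four faces of this kind. A boundary vertex then lies in at most $2+5+4$ faces.
\end{proof}

\begin{lem}\label{iso}
Take either $\|x\|=|x|$ and $\ell_m=2^m$, or $\|x\|=\log_2\langle x\rangle$ and $\ell_m=m$. Let $\Sigma$ be the sum of $\ell_m$ over the faces of a diagram, $m$ being the type of the face. Its boundary labels satisfy
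$$\max_i\|c_i\|\le2\Sigma,\qquad\sum_i\|c_i\|\ge82\Sigma.$$
\end{lem}
\begin{proof}
Both functions $\|\cdot\|$ are subadditive. For large $m_0$, every corner of a face of type $m$ has norm at most $2\ell_m$, and every $H$-corner has norm at least $\ell_m$. This gives the first inequality, and the second when there is one face.

Otherwise remove a shell, of type $m$ say, which leaves a diagram. Putting it back adds at least $96$ boundary $H$-corners. It removes or changes at most seven labels, losing at most $2\ell_m$ at each. The sum thus increases by at least $(96-14)\ell_m$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sc}]
(1) Suppose that some geodesic is an excursion from a sheet, and take a shortest one. Its pieces stay in their sheets and its endpoints are distinct. So it gives a simple cycle with $\sum_{i\ge1}|c_i|\le|c_0|$. This contradicts Lemma \ref{iso}.

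(4) Choose a diagram for each cycle and use the logarithmic case of Lemma \ref{iso}. For every $j\ge1$,
$$\langle c_0\rangle^2\prod_{i\ne0,j}\langle c_i\rangle^{-1/2}\le2^{6\Sigma-41\Sigma}\le2^{-\Sigma}.$$
A diagram with $k$ faces has at most $200k$ edges. There are at most $C^k$ rooted planar maps of this size \cite{T}. The cycle is determined by the map, the type of each face, and one of $400$ ways of matching each face with its relator. The sum in (4) is therefore at most
$$\sum_{k\ge1}\Big(C_B\sum_{m\ge m_0}2^{-m}\Big)^k,$$
where $C_B$ depends only on $B$. This tends to zero as $m_0\to\infty$.

(2) Let $S_0$ be an $F$-sheet. First consider an excursion from $S_0$ of length at most $4r$ which is a concatenation of at most five geodesic edge paths. We bound the distance between its endpoints. If they are distinct, the excursion gives a simple cycle, which we fill with a diagram. By convexity, $|c_i|$ is at most the length of the $i$-th piece. By Lemma \ref{iso}, the type of every face satisfies $80\cdot2^m\le4r$.

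Mark $S_0$ and the sheets whose pieces contain a junction of the geodesics. At most five boundary vertices are marked. A long face of type $m$ must have a marked vertex in the interior of its exterior arc. Otherwise the corresponding part of the excursion would be a geodesic of length at least $96\cdot2^m$, while the other side of the polygon gives a route of length at most $14\cdot2^m+6$. So there are at most five long faces. By Lemma \ref{gb}, $c_0$ is a product of at most eleven corner labels. Hence
\begin{equation}\label{jump}
|c_0|\le11\max\{2000m+1:m\in\cM,\ 2^m\le r\}.
\end{equation}

Now let $\gamma$ be a geodesic in the tree $S_0$, and let $d(x,x')\le d(x,\gamma)=r$. Let $p,p'\in\gamma$ be nearest to $x,x'$. The path $[p,x][x,x'][x',p']$ has length at most $4r$. Each of its three sides meets $S_0$ in a connected set, so it makes at most two excursions from $S_0$. After backtracking inside edges is deleted, each excursion consists of at most five geodesic edge paths, and \eqref{jump} applies.

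The part of each side in $S_0$ projects, within this tree, to a single point of $\gamma$. For the outer sides this follows from the choice of $p,p'$. For the middle side it holds because $[x,x']$ can meet $\gamma$ only at $x'$. Projection in a tree is $1$-Lipschitz, so $d(p,p')$ is at most twice the bound in \eqref{jump}. This proves (2).
\end{proof}

\end{document}
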